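\documentclass{amsart}
\usepackage{a4wide,amssymb}

\title[Kronecker triangulations]{Kronecker triangulations and a three distance theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Three distance theorem; toral translations; triangulations; stepped surfaces; multidimensional continued fractions; covering radius}
\subjclass[2020]{11J71, 11J70, 11H06, 52C22}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
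\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
The points $0,\alpha,\dots,(N-1)\alpha$ cut the circle into arcs of at most three lengths. We prove an analogue for translations of the $d$-dimensional torus, in which the arcs are replaced by small simplices whose vertices are the points of the orbit. For every totally irrational $\alpha$ and every $N$, there is such a triangulation with at most $(d+1)!+1$ simplices up to translation, and with mesh tending to zero with~$N$. With $(d+2)\,d!$ simplices, we obtain for every $\alpha$ a mesh that is optimal up to a factor depending only on~$d$.

In dimension two, this lowers Chevallier's bound of ten triangles to seven, and we prove that seven is best possible. In every dimension, the simplices of our triangulations have at most $d+2$ different volumes, which is best possible as well.
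\end{abstract}

\maketitle

\section{Introduction}

Finite orbits of circle rotations are remarkably rigid. According to the three distance theorem, conjectured by Steinhaus and proved by S\'os~\cite{Sos}, Sur\'anyi~\cite{Sur} and \'Swierczkowski~\cite{Swi}, the points $0,\alpha,\dots,(N-1)\alpha$ divide $\RR/\ZZ$ into arcs of at most three lengths, and these lengths can be read off from the continued fraction expansion of~$\alpha$. The present paper is concerned with the same phenomenon on the torus $\TT^d=\RR^d/\ZZ^d$.

Since points of $\TT^d$ are not ordered, one has to decide what takes the place of an arc. One possibility is to count the distances between nearest neighbors. This line of research is well developed; see for instance \cite{Che96,BS,HM}. It retains, however, only part of the classical statement, which describes a \emph{subdivision} of the whole circle. The direct counterpart of this subdivision is a triangulation of $\TT^d$ whose vertices are exactly the points $0,\alpha,\dots,(N-1)\alpha$. We call it a \emph{Kronecker triangulation}, and we count its \emph{shapes}, that is, its $d$-simplices up to translation. The simplices have to be small for the problem to be meaningful. For $d=2$, say, one can cut the torus into vertical strips according to the first coordinates of the points and get six shapes at once, but all these triangles have diameter at least~$1$.

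Much less is known on subdivisions than on nearest neighbors. Chevallier~\cite{Che97} bounded the number of different Voronoi cells in arbitrary dimension, for special values of $N$ and suitable norms. In~\cite{Che14}, he constructed Kronecker triangulations of $\TT^2$ for all $N$, with at most ten shapes and with mesh tending to~$0$. Recently, Arnoux, Berth\'e, Kim, Steiner and Thuswaldner~\cite{ABKST} replaced the simplices by sets with fractal boundary. For $d\in\{2,3\}$ and almost every $\alpha$, they obtain tessellations with $2d+2$ different pieces, and they ask whether Chevallier's bound of ten can be improved by pieces with smooth boundary. The restrictions on $d$ and $\alpha$ in~\cite{ABKST} come from the use of the strong convergence of Brun's algorithm, which is expected to fail in high dimensions. To our knowledge, no analogue of Chevallier's triangulation theorem was known for $d\ge3$.

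We establish such a theorem in all dimensions and determine the optimal number of triangles in dimension two. Here are informal versions of our results; the precise statements are Theorems~\ref{t:few}, \ref{t:mesh} and~\ref{t:lower}, and Corollary~\ref{c:lower}.

\begin{thmA}
For every totally irrational $\alpha\in\RR^d$ and every $N$, there is a Kronecker triangulation with at most $(d+1)!+1$ shapes and at most $d+2$ volumes. Its mesh tends to $0$ as $N\to\infty$.
\end{thmA}

The mesh of a triangulation cannot be smaller than the covering radius of its vertex set. With slightly more shapes we attain this bound up to a constant, without any Diophantine condition.

\begin{thmB}
For every $\alpha\in\RR^d$ and every $N$, there is a Kronecker triangulation with at most $(d+2)\,d!$ shapes and at most $d+2$ volumes whose mesh is at most $C_d$ times the covering radius of its vertex set. The constant $C_d$ depends only on~$d$.
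\end{thmB}

For $d=1$, all the counts in these two theorems are equal to~$3$. For $d=2$, Theorem~A gives seven triangles, which answers the question from~\cite{ABKST}. The next result shows that one cannot do with fewer triangles.

\begin{thmC}
Let $\alpha$ be totally irrational, and choose for each $N$ a Kronecker triangulation such that the mesh tends to~$0$. Then, for all $N$ outside a set of density zero, at least $d+2$ volumes occur and, if $d=2$, at least seven shapes.
\end{thmC}

Our triangulations are projections of polyhedral hypersurfaces of $\RR^{d+1}$. The basic example of such a hypersurface is the classical stepped hyperplane attached to a lattice basis \cite{ODK,ABI}, which is also the tool of~\cite{Che14}. A stepped hyperplane accounts for a single value of~$N$. We show that, once it is embedded in a suitable Freudenthal triangulation, it can be modified so as to account for a whole interval of values, at the price of one additional face direction. It then remains to find, for each~$N$, a basis whose interval contains $N$ and whose vectors are close to the line directed by~$(\alpha,1)$. We do not follow a fixed continued fraction algorithm for this. Instead, we construct a basis directly at the scale~$N$, using a theorem of Bruns and Gubeladze~\cite{BG} on unimodular covers of cones, and we complete the construction by additive continued fraction steps performed in a controlled order.

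\subsection*{Outline of the paper}
Section~\ref{s:setting} fixes the notation, and Section~\ref{s:main} contains the statements of the results. In Section~\ref{s:prep}, we build triangulations from lattice bases and collect the tools we need from the geometry of numbers. The main results are proved in Section~\ref{s:proofs} and illustrated in Section~\ref{s:ex}.

\section{Setting the stage}\label{s:setting}

\subsection{Kronecker triangulations}
Let $d\ge1$, let $\|\cdot\|$ be a norm on $\RR^d$, and write $\|y\|_\TT=\dist(y,\ZZ^d)$. For $\alpha\in\RR^d$ and $N\ge1$, we set
\[
P_N=\{n\alpha+p \,:\, 0\le n<N,\ p\in\ZZ^d\},\qquad \rho_N=\max_{y\in\RR^d}\dist(y,P_N).
\]
The \emph{covering radius} $\rho_N$ is positive and nonincreasing in~$N$. It tends to $0$ if $\alpha$ is \emph{totally irrational}, i.e., if $1,\alpha_1,\dots,\alpha_d$ are linearly independent over~$\QQ$.

\begin{definition}[Kronecker triangulation]
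A \emph{Kronecker triangulation} for $(\alpha,N)$ is a locally finite geometric simplicial complex that covers $\RR^d$, is invariant under $\ZZ^d$, and has vertex set exactly~$P_N$. Its \emph{shapes} are the translation classes of its $d$-simplices, its \emph{volumes} are the volumes of these simplices, and its \emph{mesh} is their largest diameter.
\end{definition}

Each point of $\RR^d$ lies in some simplex, so the mesh is at least~$\rho_N$.

\subsection{The lattice of a translation}
Let $V=\RR^d\times\RR$, with the \emph{projection} $\pi(y,s)=y$, the \emph{height} $h(y,s)=s$, and the vertical vector $e=(0,1)$. We work with the lattice
\[
\Lambda=\{(n\alpha-p,\,n)\,:\, n\in\ZZ,\ p\in\ZZ^d\}
\]
of covolume~$1$. Its horizontal vectors form $\ZZ^d\times\{0\}$, and $P_N$ is the projection of
\[
\Lambda_N=\{z\in\Lambda\,:\,0\le h(z)<N\}.
\]
Note that $\Lambda_N$ generates $\Lambda$ if $N\ge2$. The dual lattice $\Lambda^*$ consists of the linear forms $(y,s)\mapsto ks+\langle m,s\alpha-y\rangle$ with $k\in\ZZ$, $m\in\ZZ^d$. Therefore,
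\begin{equation}\label{e:inj}
\text{if $\alpha$ is totally irrational, then $\pi$ is injective on $\Lambda$ and $w\mapsto w(e)$ is injective on $\Lambda^*$.}
\end{equation}

\subsection{Positive bases and additive steps}
For a basis $b_0,\dots,b_d$ of $\Lambda$ with dual basis $w_0,\dots,w_d$, we always write $q_k=h(b_k)$ and $\lambda_k=w_k(e)$, so that
\[
h=\sum_{k=0}^d q_kw_k,\qquad e=\sum_{k=0}^d\lambda_kb_k,\qquad \sum_{k=0}^d\lambda_k\,\pi b_k=0.
\]
The \emph{weight} of the basis is $Q=\sum_kq_k$, and its \emph{width} is $\max_k\|\pi b_k\|$.

\begin{definition}[Positive basis, step]
The basis is \emph{positive} if $q_k\ge0$ and $\lambda_k>0$ for all~$k$. If $\lambda_i>\lambda_j$, then replacing $b_j$ by $b_j+b_i$ is called a \emph{step}. We say that it \emph{adds $b_i$ to~$b_j$}.
\end{definition}

These are the usual steps of additive continued fraction algorithms~\cite{Bre}. A step replaces $\lambda_i$ by $\lambda_i-\lambda_j$, leaves the other $\lambda_k$ unchanged, and increases the weight by~$q_i$. In particular, it preserves positivity and at most doubles the weight of a positive basis.

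\begin{definition}[Adapted basis]
A positive basis is \emph{adapted to $N$} if $Q=N$, or if $Q<N\le Q+q_i$ for some indices $i,j$ with $\lambda_i>\lambda_j$.
\end{definition}

\section{Main results}\label{s:main}

\subsection{Main results on the existence of triangulations}
In all statements, the constant $C_d\ge1$ depends on $d$, but not on $\alpha$, on $N$, or on the norm.

\begin{theorem}\label{t:few}
Let $\alpha\in\RR^d$ be totally irrational and $N\ge1$. There is a Kronecker triangulation for $(\alpha,N)$ with the following properties.
\begin{itemize}
\item[(i)] It has at most $(d+1)!+1$ shapes and, up to sign, at most $2^{d+1}-1$ edge vectors.
\item[(ii)] It has at most $d+2$ volumes. If there are $d+2$, then one is the sum of the others.
\item[(iii)] If $N\ge C_d$, then its mesh is at most $C_d\,\rho_{\lfloor N/C_d\rfloor}$.
\end{itemize}
\end{theorem}

The ratio $\rho_{\lfloor N/2\rfloor}/\rho_N$ can be arbitrarily large; see Section~\ref{ss:drop}. The estimate for the mesh in the next theorem is thus of a different strength.

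\begin{theorem}\label{t:mesh}
Let $\alpha\in\RR^d$ be arbitrary and $N\ge1$. There is a Kronecker triangulation for $(\alpha,N)$ with the following properties.
\begin{itemize}
\item[(i)] It has at most $(d+2)\,d!$ shapes and, up to sign, at most $2^{d+1}-1$ edge vectors.
\item[(ii)] It has at most $d+2$ volumes. If there are $d+2$, then one is the sum of two others.
\item[(iii)] Its mesh is at most $C_d\,\rho_N$.
\end{itemize}
\end{theorem}

\subsection{Main results on lower bounds}
On the circle, two lengths occur only at times $N$ for which $N\alpha$ is close to~$0$. This has the following counterpart, which applies to all Kronecker triangulations and not only to those constructed here.

\begin{theorem}\label{t:lower}
Let $\|\cdot\|$ be the Euclidean norm, let $\alpha\in\RR^d$ be totally irrational, and let $\cT$ be a Kronecker triangulation for $(\alpha,N)$ with mesh $\delta<1$.
\begin{itemize}
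\item[(i)] The triangulation $\cT$ has at least $d+1$ volumes. If it has exactly $d+1$, then $\|N\alpha\|_\TT\le(d+1)\delta$.
\item[(ii)] There is an absolute constant $C$ with the following property. If $d=2$, $\delta<1/C$, and $\cT$ has at most six shapes, then $\|kN\alpha\|_\TT\le C\delta$ for some integer $k$ with $1\le k\le C$.
\end{itemize}
\end{theorem}

For each $k\ge1$, the sequence $(kN\alpha)_{N\ge1}$ is equidistributed in $\TT^d$. We thus get the following consequence.

\begin{corollary}\label{c:lower}
Let $\alpha$ be totally irrational, and let $\cT_N$, $N\ge1$, be Kronecker triangulations for $(\alpha,N)$ whose mesh tends to~$0$. For all $N$ outside a set of density zero, $\cT_N$ has at least $d+2$ volumes and, if $d=2$, at least seven shapes.
\end{corollary}

\begin{remark}
We do not determine the least number of shapes for $d\ge3$. It grows at least exponentially with~$d$. Indeed, if translates of a simplex $S$ have disjoint interiors, then so do the corresponding translates of $\frac12(S-S)$, and this body has volume $2^{-d}\binom{2d}{d}\vol(S)$ by~\cite{RS}. Hence at least $2^{-d}\binom{2d}{d}$ shapes are needed. We also leave open whether the number of shapes in Theorem~\ref{t:few} and the mesh in Theorem~\ref{t:mesh} can always be achieved simultaneously.
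\end{remark}

\subsection{Main results on positive bases}
The arithmetic content of Theorems~\ref{t:few} and~\ref{t:mesh} lies in the following two statements.

\begin{theorem}\label{t:basis1}
Let $\alpha$ be totally irrational and $N\ge1$. There is a positive basis with $N\le Q\le N+\min_kq_k$ whose width, if $N\ge C_d$, is at most $C_d\,\rho_{\lfloor N/C_d\rfloor}$.
\end{theorem}

\begin{theorem}\label{t:basis2}
Assume that $0,\alpha,\dots,(N-1)\alpha$ are distinct modulo $\ZZ^d$. There is a positive basis adapted to $N$ whose width is at most $C_d\,\rho_N$.
\end{theorem}

\section{Preparations for the proofs}\label{s:prep}

\subsection{From positive bases to triangulations}
Let $u_0,\dots,u_d$ be a basis of $\Lambda^*$. We call the forms $\pm u_k$ and $u_k-u_l$, $k\ne l$, its \emph{roots}. The hyperplanes $\{w=n\}$, where $w$ is a root and $n\in\ZZ$, cut $V$ into the simplices of the \emph{Freudenthal triangulation}~$\cK$; see~\cite{Fre}. The vertices of a maximal simplex of $\cK$ are obtained from a point of $\Lambda$ by adding successively the vectors of the basis dual to $u_0,\dots,u_d$, in some order. Thus $\cK$ is $\Lambda$-invariant, has vertex set $\Lambda$, consists of unimodular simplices, and has $2^{d+1}-1$ edge vectors up to sign.

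Let $w$ be a root with $w(e)>0$, and consider a $d$-simplex of $\cK$ lying in a level set of~$w$. Its edges $a_1,\dots,a_d$ at a vertex form a basis of $\Lambda\cap\ker w$. Hence $\det(a_1,\dots,a_d,\cdot)=\pm w$, and the projection of the simplex has volume $w(e)/d!$. Moreover, $\Lambda$ permutes the hyperplanes $\{w=n\}$ transitively, and each of them is triangulated by such unimodular simplices. These simplices therefore fall into $d!$ classes modulo~$\Lambda$.

The next lemma gives the classical stepped hyperplane when $W$ is a basis of $\Lambda^*$. We will also use it for a set of $d+2$ forms.

\begin{lemma}\label{l:surface}
Let $W$ be a set of roots with $w(e)>0$ for all $w\in W$, and let $m_w\ge0$ be integers with $\sum_{w\in W}m_ww=h$. Put $M=\sum_{w\in W}m_w$ and
\[
F(x)=\sum_{w\in W}m_w\lfloor w(x)\rfloor,\qquad U=\{x\in V\,:\,F(x)\ge0\}.
\]
Then $\partial U$ is a subcomplex of $\cK$, and $\pi$ maps it bijectively onto a Kronecker triangulation for $(\alpha,M)$. This triangulation has at most $d!\,\#W$ shapes, and its volumes are among the numbers $w(e)/d!$, $w\in W$.
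\end{lemma}

\begin{proof}
The function $F$ is upper semicontinuous and satisfies $h-M\le F\le h$. Thus $U$ is closed, and $\{h\ge M\}\subset U\subset\{h\ge0\}$. Moreover, $U$ is stable under addition of the cone $\{x: w(x)\ge0\text{ for all }w\in W\}$, which contains $e$ in its interior. Hence $U$ is the epigraph of a Lipschitz function on $\RR^d$, and $\partial U$ is the graph of this function.

As $F$ is constant on the relative interior of each simplex of $\cK$, both $U$ and $\partial U$ are subcomplexes. Since $F(x+z)=F(x)+h(z)$ for $z\in\Lambda$, they are invariant under $\ZZ^d\times\{0\}$. For $z\in\Lambda$ and small $\varepsilon>0$, we have
\[
F(z)=h(z),\qquad F(z-\varepsilon e)=h(z)-M.
\]
So $z\in\partial U$ if and only if $0\le h(z)<M$, and the projection of $\partial U$ is a Kronecker triangulation for $(\alpha,M)$. Finally, $F$ takes different values on the two sides of a $d$-simplex of $\partial U$. Such a simplex therefore lies in a level set of some $w\in W$, and the last assertion follows from the discussion preceding the lemma.
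\end{proof}

Given a positive basis of weight $Q$, we now reach values of $N$ on both sides of~$Q$. We write $\square=\{\sum_kx_kb_k: 0\le x_k\le1\}$. If the basis has width $R$, then $\pi(\square)$ has diameter at most $(d+1)R$.

\begin{proposition}\label{p:up}
If a positive basis of width $R$ is adapted to $N$, then there is a Kronecker triangulation for $(\alpha,N)$ with mesh at most $(d+1)R$ that satisfies (i) and (ii) of Theorem~\ref{t:mesh}.
\end{proposition}

\begin{proof}
We take $u_k=w_k$. Each simplex of $\cK$ then lies in a translate of $\square$, which gives the bound for the mesh. If $Q=N$, we apply Lemma~\ref{l:surface} to $h=\sum_kq_kw_k$. Otherwise $N=Q+t$ with $0<t\le q_i$ and $\lambda_i>\lambda_j$, and we apply it to
\[
h=(q_i-t)\,w_i+(q_j+t)\,w_j+t\,(w_i-w_j)+\sum_{k\ne i,j}q_kw_k.
\]
These $d+2$ roots are positive at $e$, and their coefficients are nonnegative with sum~$N$. The volumes are among the numbers $\lambda_0/d!,\dots,\lambda_d/d!$ and $(\lambda_i-\lambda_j)/d!$.
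\end{proof}

To go below $Q$, we cut off the highest corners of the stepped hyperplane. This calls for Stanley's triangulation of the cube~\cite{Sta}, in which such a corner belongs to a single maximal simplex.

\begin{proposition}\label{p:down}
If a positive basis of width $R$ satisfies $N\le Q\le N+\min_kq_k$, then there is a Kronecker triangulation for $(\alpha,N)$ with mesh at most $(d+1)R$ that satisfies (i) and (ii) of Theorem~\ref{t:few}.
\end{proposition}

\begin{proof}
We take $u_k=w_0+\dots+w_k$. Then $w_0,\dots,w_d$ and their sum are roots, and each simplex of $\cK$ lies again in a translate of~$\square$. Lemma~\ref{l:surface}, applied to $h=\sum_kq_kw_k$, gives a Kronecker triangulation for $(\alpha,Q)$ with at most $(d+1)!$ shapes and with volumes among the numbers $\lambda_k/d!$. Here $F$ equals $h(z)$ on the interior of the cube $z+\square$, for each $z\in\Lambda$.

We have to remove the vertices $\pi v$ with $v\in\Lambda$ and $N\le h(v)<Q$. For such a point $v$, the point $z=v-\sum_kb_k$ satisfies $h(z)<0\le h(z+b_k)$ for all~$k$. Hence the $d+1$ facets of $z+\square$ that contain $v$ belong to $\partial U$. The simplex with vertices $v,v-b_0,\dots,v-b_d$ is unimodular and bounded by level sets of $w_0,\dots,w_d$ and of their sum, so it is a simplex of~$\cK$. Its $d+1$ facets containing $v$ lie in the above facets of the cube, and thus in $\partial U$. Since
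\[
\pi v=\frac{\sum_k\lambda_k\,\pi(v-b_k)}{\sum_k\lambda_k},
\]
their projections subdivide the simplex $\Delta_v$ with vertices $\pi(v-b_0),\dots,\pi(v-b_d)$ at its interior point~$\pi v$. In particular, they form the whole star of~$\pi v$.

We have $h(v-b_k)<Q-q_k\le N$, so no two of the vertices to be removed are adjacent. We may therefore replace all these stars simultaneously by the simplices~$\Delta_v$. The result is a Kronecker triangulation for $(\alpha,N)$ that still consists of projections of simplices of~$\cK$. The simplices $\Delta_v$ are translates of each other and have volume $\sum_k\lambda_k/d!$.
\end{proof}

\subsection{Tools from the geometry of numbers}
We use the following result of Bruns and Gubeladze.

\begin{theorem}[{\cite[Theorem~1.3]{BG}}]\label{t:BG}
For each $n\ge2$, there is a constant $c_n\ge1$ with the following property. Let $\Gamma\subset\RR^n$ be a pointed rational polyhedral cone of dimension $n$, and let $\Delta_\Gamma$ be the convex hull of $0$ and the primitive integer vectors on its extreme rays. Then $\Gamma$ is a finite union of cones, each of which is generated by a basis of $\ZZ^n$ contained in $c_n\Delta_\Gamma$.
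\end{theorem}

From now on, we set $\kappa=5(d+1)^2c_{d+1}$.

\begin{lemma}\label{l:cone}
Let $R,H>0$, and assume that $\Lambda$ contains linearly independent vectors $x_0,\dots,x_d$ with $\|\pi x_k\|\le R$ and $|h(x_k)|\le H$. Then $\Lambda$ has a basis of weight $Q\le\kappa H$ such that $\lambda_k\ge0$, $q_k>0$ and
\begin{equation}\label{e:cone}
\|\pi b_k\|\le\frac RH\,q_k\qquad(0\le k\le d).
\end{equation}
The inequalities \eqref{e:cone} are preserved by steps.
\end{lemma}

\begin{proof}
Let $n=d+1$, and choose $z\in\Lambda$ of the form $z=3nHe+\sum_kt_kx_k$ with $|t_k|\le\frac12$. The $2^n$ lattice points $z+\sum_k\pm x_k$ have heights between $\frac32nH$ and $\frac92nH$ and projections of norm at most $\frac32nR$, and their convex hull contains $3nHe$. They generate a pointed cone $\Gamma$ of dimension $n$ with
\[
e\in\Gamma\subset\{x:\|\pi x\|\le (R/H)\,h(x)\},\qquad\Delta_\Gamma\subset\{h\le5nH\}.
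\]
Theorem~\ref{t:BG}, applied to the lattice $\Lambda$, gives a basis contained in $c_n\Delta_\Gamma$ whose cone contains~$e$. This basis has the required properties. The last assertion is the triangle inequality.
\end{proof}

We also need a standard consequence of reduction theory.

\begin{lemma}\label{l:reduced}
There is a constant $A=A(d)$ such that every lattice in a $d$-dimensional space with norm $\|\cdot\|_*$ has a basis $b_1,\dots,b_d$ with $\sum_k|t_k|\,\|b_k\|_*\le A\,\|\sum_kt_kb_k\|_*$ for all real $t_1,\dots,t_d$.
\end{lemma}

\begin{proof}
By John's theorem, we may assume that the norm is Euclidean. By Hermite's inequality (see e.g.~\cite{GL}), there is a basis for which $\prod_k\|b_k\|_*$ is at most $A'(d)$ times the covolume. Cramer's rule and Hadamard's inequality then give $|t_l|\,\|b_l\|_*\le A'(d)\,\|\sum_kt_kb_k\|_*$ for each~$l$.
\end{proof}

\subsection{Lifting a Kronecker triangulation}\label{ss:lift}
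For the lower bounds, we go in the opposite direction. Let $\alpha$ and $\cT$ be as in Theorem~\ref{t:lower}. By \eqref{e:inj}, each vertex of $\cT$ is the projection of a unique point of $\Lambda$, which belongs to $\Lambda_N$. Interpolating the heights of these points linearly on each simplex, we get a continuous function $f:\RR^d\to[0,N-1]$. Its graph contains $\Lambda_N$ and consists of lifts of the simplices of~$\cT$. Simplices of the same shape have lifts that differ by a vector of~$\Lambda$. Because $\delta<1$, no lifted edge is horizontal; in particular, $N\ge2$.

For a $d$-simplex $\tau$ of $\cT$ whose lift has edges $a_1,\dots,a_d$ at a vertex, let $w_\tau=\pm\det(a_1,\dots,a_d,\cdot)\in\Lambda^*$, with the sign chosen such that $w_\tau(e)=d!\vol(\tau)$. By \eqref{e:inj}, the volume of $\tau$ determines $w_\tau$, and hence the gradient of $f$ on~$\tau$. For the same reason,
\begin{equation}\label{e:sumw}
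\sum_{\tau\bmod\ZZ^d}w_\tau=d!\,h,
\end{equation}
as both sides take the value $d!$ at~$e$.

\section{Proofs of the main results}\label{s:proofs}

In this section, $C$ denotes positive constants that depend only on $d$ and may change from line to line.

\subsection{Proofs of Theorems~\ref{t:basis1} and~\ref{t:few}}
Theorem~\ref{t:few} follows from Theorem~\ref{t:basis1} and Proposition~\ref{p:down}, after enlarging~$C_d$.

\begin{proof}[Proof of Theorem~\ref{t:basis1}]
By \eqref{e:inj}, the numbers $\lambda_k$ of any basis are nonzero and pairwise distinct. Consider a positive basis with $Q<N$ and $q_k\ge1$ for all~$k$. Take two vectors of smallest heights, and add the one with the larger coefficient $\lambda_k$ to the other. The vector that has been added has minimal height in the new basis, so the weight has increased by the new value of $\min_kq_k$. We repeat this until $Q\ge N$. The final basis satisfies
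\begin{equation}\label{e:final}
N\le Q<N+\min_kq_k\qquad\text{and}\qquad Q<2N.
\end{equation}
It remains to choose the initial basis.

Assume first that $N\ge4\kappa$, and let $M=\lfloor N/(2\kappa)\rfloor\ge2$. The closed balls of radius $\rho_M$ centered at the points of $P_M$ form a locally finite cover of $\RR^d$. Any two points of $P_M$ are thus joined by a chain in $P_M$ with jumps of length at most $2\rho_M$. Consequently, the vectors $x\in\Lambda$ with $\|\pi x\|\le2\rho_M$ and $|h(x)|\le M$ generate a group containing $\Lambda_M$, that is, they generate~$\Lambda$. Lemma~\ref{l:cone} gives a positive basis with positive heights and $Q\le\kappa M<N$, from which we start. By \eqref{e:cone} and \eqref{e:final}, the final basis has width at most $4N\rho_M/M\le16\kappa\rho_M$. This proves the theorem for these $N$, with $C_d=16\kappa$.

For $N<4\kappa$, no bound on the width is claimed. Let $p_0,\dots,p_d\in\ZZ^d$ be the vertices of a unimodular simplex containing~$\alpha$. The vectors $b_k=(\alpha-p_k,1)$ form a positive basis of weight $d+1$. If $N>d+1$, we start from this basis. If $N\le d+1$, we replace $b_k$ by $b_k-b_0$ for all $k\ge N$ and get a positive basis of weight~$N$.
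\end{proof}

\subsection{Proofs of Theorems~\ref{t:basis2} and~\ref{t:mesh}}
If $\alpha$ has finite order $q<N$ in $\TT^d$, then $P_N=P_q$, and we can replace $N$ by~$q$. Therefore Theorem~\ref{t:mesh} follows from Theorem~\ref{t:basis2} and Proposition~\ref{p:up}.

Assume now that $0,\alpha,\dots,(N-1)\alpha$ are distinct modulo $\ZZ^d$, and write $\rho=\rho_N$. Then $\Lambda$ contains no vector $se$ with $0<s<N$. For a basis with all $\lambda_k\ge0$ and for $I=\{k:\lambda_k>0\}$, this shows that
\begin{equation}\label{e:notequal}
\text{if $\sum_{k\in I}q_k<N$, then the numbers $\lambda_k$, $k\in I$, are not all equal,}
\end{equation}
since otherwise $\sum_{k\in I}b_k$ would be such a vector.

Our first lemma says that it suffices to find a narrow positive basis of weight at most $N$ that contains one vector of height comparable to~$N$. The number of steps that remain to be done is not bounded, because the other heights may be tiny. We keep the width under control by performing these steps in the order given by the cutting sequence of a straight line.

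\begin{lemma}\label{l:tall}
Let $\theta>0$. If there is a positive basis of width $R$ with $Q\le N$ and $\max_kq_k\ge\theta N$, then there is a positive basis adapted to $N$ of width at most $(d+2)^{1/\theta}R$.
\end{lemma}

\begin{proof}
Say $q_0\ge\theta N$. We perform steps and stop as soon as the basis is adapted to~$N$. If a positive basis with $Q\le N$ is not adapted to $N$, then $Q<N$, and the weight is still smaller than $N$ after any step. So the weight never exceeds~$N$. The steps are grouped into rounds. We describe one round, starting from a basis of width~$R'$.

Put $\mu_k=\lambda_k/\lambda_0$, so that $\sum_{k\ge1}\mu_k\pi b_k=-\pi b_0$. For each $k\ge1$ and each integer $m$ with $1\le m<\mu_k$, we add $b_k$ to the vector of index $0$ at ``time'' $m/\mu_k\in(0,1)$. These operations are carried out in the order of their times, ties being broken arbitrarily. Each of them is a step, because the current coefficient of $b_k$ is $(\mu_k-m+1)\lambda_0>\lambda_0$. After an operation of time $s$, the number $m_k$ of additions of $b_k$ made so far satisfies $|m_k-s\mu_k|\le1$ for every~$k$. The current vector of index $0$ thus has projection
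\[
\pi b_0+\sum_{k\ge1}m_k\,\pi b_k=(1-s)\,\pi b_0+\sum_{k\ge1}(m_k-s\mu_k)\,\pi b_k,
\]
of norm at most $(d+1)R'$. When all these operations are done, we have $\lambda_k\le\lambda_0$ for all~$k$. If we have not stopped, then \eqref{e:notequal} gives an index $j$ with $\lambda_j<\lambda_0$, and we end the round by adding the vector of index $0$ to~$b_j$.

During a round, the width is at most $(d+2)R'$, and a complete round increases the weight by at least $\theta N$. Since the initial weight is at least $\theta N$, at most $1/\theta$ rounds are started.
\end{proof}

We set
\[
\eta=\frac1{8(d+1)\kappa}.
\]
The next lemma uses the covering radius to slice $\Lambda$ into almost horizontal layers. For a linear form $\gamma$ on $\RR^d$, we denote its operator norm by $\|\gamma\|$.

\begin{lemma}\label{l:layers}
There are a linear form $\gamma$ on $\RR^d$, with graph $V'\subset V$, and a basis $b_1,\dots,b_d$ of the group $\Lambda\cap V'$ such that the heights $q_k=h(b_k)$ are nonnegative and
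\begin{equation}\label{e:layers}
\sum_{k=1}^dq_k\le\frac{\eta N}2,\qquad\max_{1\le k\le d}\|\pi b_k\|\le C\rho,\qquad\|\gamma\|\,\|\pi b_1\|\le Cq_1.
\end{equation}
Moreover, the number $\sigma>0$ defined by $\Lambda+V'=\ZZ\sigma e+V'$ satisfies
\begin{equation}\label{e:gap}
\sigma\le N+2\rho\,\|\gamma\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon=\eta/(2dA)$, with $A$ as in Lemma~\ref{l:reduced}, and put $J=\lceil1/\varepsilon\rceil$ and $R=(4dJ+2)\rho$. By Auerbach's lemma, there are vectors $y_1,\dots,y_d\in\RR^d$ of norm $1$ with $\|\sum_lt_ly_l\|\ge\max_l|t_l|$ for all real~$t_l$. For each $l$, choose points $z_0,\dots,z_J\in\Lambda_N$ with $\|\pi z_s-4ds\rho\,y_l\|\le\rho$. Two of them have heights that differ by at most $\varepsilon N$. Their difference is a vector $x_l\in\Lambda$ with
\[
|h(x_l)|\le\varepsilon N,\qquad\|\pi x_l\|\le R,\qquad\pi x_l=a_l(y_l+r_l),\quad\text{where }a_l\ge4d\rho\text{ and }\|r_l\|\le\frac1{2d}.
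\]
For $x=\sum_lt_lx_l$ and $a=\max_la_l|t_l|$, we get $\|\pi x\|\ge a/2$ and $|h(x)|\le\varepsilon Na/(4\rho)$. Hence $x_1,\dots,x_d$ span the graph $V'$ of a linear form $\gamma$ with $\|\gamma\|\le\varepsilon N/(2\rho)$.

We equip $V'$ with the norm
\[
\|x\|_*=\max\Big(\frac{\|\pi x\|}R,\frac{|h(x)|}{\varepsilon N}\Big)\le\frac{\|\pi x\|}{2\rho}.
\]
Let $b_1,\dots,b_d$ be a basis of $\Lambda\cap V'$ as in Lemma~\ref{l:reduced}, with signs chosen such that $q_k\ge0$. For each $k$, some $x_l$ has a nonzero integer coordinate along $b_k$. As $\|x_l\|_*\le1$, this gives $\|b_k\|_*\le A$, and the first two inequalities in \eqref{e:layers} follow. For the third one, take $x=\sum_kt_kb_k$ with $\|\pi x\|=1$ and $h(x)=\|\gamma\|$. Then
\[
\sum_k|t_k|\,\|\pi b_k\|\le RA\,\|x\|_*\le\frac{RA}{2\rho}\qquad\text{and}\qquad\sum_k|t_k|\,q_k\ge\|\gamma\|.
\]
So $\|\gamma\|\,\|\pi b_k\|\le\frac{RA}{2\rho}\,q_k$ for some $k$, which we may take to be~$1$.

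If $\gamma=0$, then $\sigma=1$ and \eqref{e:gap} holds. Let $\gamma\ne0$ and $\sigma>N$. Each $z\in\Lambda$ satisfies $h(z)-\gamma(\pi z)\in\sigma\ZZ$, and thus $\gamma(P_N)\subset[0,N)+\sigma\ZZ$. A point $y$ with $\gamma(y)=(N+\sigma)/2$ is at distance at most $\rho$ from $P_N$. This yields $(\sigma-N)/2\le\rho\|\gamma\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:basis2}]
By Lemma~\ref{l:tall}, it suffices to find a positive basis with
\begin{equation}\label{e:goal}
Q\le N,\qquad\max_kq_k\ge\eta N/2,\qquad\max_k\|\pi b_k\|\le C\rho.
\end{equation}
We complete the vectors of Lemma~\ref{l:layers} to a basis of $\Lambda$ by a lattice vector in $\sigma e+V'$, which we choose of the form
\[
b_0=\sigma e-\sum_{k\ge1}\mu_kb_k\qquad\text{with }0<\mu_k\le1.
\]
All coefficients $\lambda_k$ of this basis are positive, its width is at most $C\rho$, and $\sigma-\eta N/2\le q_0\le\sigma$. We distinguish three cases.

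\smallskip
\emph{Case 1: $\sigma>\eta N$ and $Q\le N$.} The basis is positive and satisfies \eqref{e:goal}.

\smallskip
\emph{Case 2: $\sigma>\eta N$ and $Q>N$.} Since $q_k=\gamma(\pi b_k)$ for $k\ge1$, \eqref{e:layers} and \eqref{e:gap} give
\[
0<Q-N\le\sigma-N+\sum_{k\ge1}q_k\le C\rho\,\|\gamma\|.
\]
Hence $\gamma\ne0$, and $q_1>0$ by \eqref{e:layers}. We replace $b_0$ by $b_0-mb_1$, with $m=\lceil(Q-N)/q_1\rceil$. This increases $\mu_1$ by $m$, so all coefficients $\lambda_k$ remain positive. The new weight lies in $(N-q_1,N]$, and the new vector has height at least $N-\eta N\ge\eta N/2$. Finally,
\[
m\,\|\pi b_1\|\le\|\pi b_1\|+C\rho\,\|\gamma\|\,\|\pi b_1\|/q_1\le C\rho.
\]
The new basis is thus positive and satisfies \eqref{e:goal}.

\smallskip
\emph{Case 3: $\sigma\le\eta N$.} Now $|q_k|\le\eta N$ for all $k$, and we apply Lemma~\ref{l:cone} with $H=\eta N$. We obtain a new basis with $\lambda_k\ge0$, $q_k>0$,
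\[
Q\le\frac N{8(d+1)}\qquad\text{and}\qquad\|\pi b_k\|\le C\rho\,\frac{q_k}N.
\]
Let $I=\{k:\lambda_k>0\}$ and $Q_I=\sum_{k\in I}q_k$. As long as $Q_I<N/4$, \eqref{e:notequal} provides a step between two vectors with indices in~$I$. It leaves $I$ unchanged, increases the integer $Q_I$, and at most doubles it. We thus reach a basis with $N/4\le Q_I<N/2$, whose width is at most $C\rho$ by \eqref{e:cone}. Choose $l\in I$ with $q_l\ge N/(4(d+1))$, and replace $b_l$ by $b_l-\sum_{k\notin I}b_k$. Each vanishing coefficient $\lambda_k$ becomes equal to $\lambda_l$, and the others do not change. The new vector has height at least $N/(8(d+1))\ge\eta N$, and the new weight is~$Q_I$. This basis is positive and satisfies \eqref{e:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:lower}}
We use the notation of Section~\ref{ss:lift}. Since the volume of a simplex determines the gradient of $f$ on it, assertion~(i) is a consequence of the following proposition.

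\begin{proposition}\label{p:grad}
The function $f$ has at least $d+1$ different gradients. If it has exactly $d+1$, then $\|N\alpha\|_\TT\le(d+1)\delta$.
\end{proposition}

\begin{proof}
As no lifted edge is horizontal, $f$ has a strict local minimum at~$0$. For each $u\ne0$, there is thus a gradient $g$ with $\langle g,u\rangle>0$. This requires at least $d+1$ gradients. Assume that $g_0,\dots,g_d$ are all the gradients. Then they span $\RR^d$ and satisfy a relation $\sum_ka_kg_k=0$ with all $a_k>0$, and $u\mapsto(\langle g_k,u\rangle)_k$ is an isomorphism onto the hyperplane $\{t:\sum_ka_kt_k=0\}$. Let
\[
\varphi(u)=\max_k\langle g_k,u\rangle,\qquad K=\{(u,s):s\ge\varphi(u)\},\qquad U=\{(y,s):s\ge f(y)\}.
\]
The set $K$ is a simplicial cone with $e$ in its interior, and $h>0$ on $K\setminus\{0\}$. Integrating along segments, we get $f\le\varphi$.

Call a point $z\in U$ \emph{minimal} if $U\cap(z-K)=\{z\}$. We claim that a minimal point belongs to $\Lambda$, and that $U$ coincides with $z+K$ near such a point. Indeed, $z=(y,f(y))$ for some~$y$. For small $u$, we have $f(y+u)=f(y)+\psi(u)$, where $\psi$ is continuous and positively homogeneous, and $\psi(u)$ is one of the numbers $\langle g_k,u\rangle$. Minimality gives
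\begin{equation}\label{e:psi}
\psi(u)>-\varphi(-u)=\min_k\langle g_k,u\rangle\qquad(u\ne0).
\end{equation}
Consider one of the open convex cones on which the numbers $\langle g_k,u\rangle$ are distinct and in a fixed order, and let $l$ be the index of the largest one. By continuity, $\psi=\langle g_m,\cdot\rangle$ on the closure of this cone for a single index~$m$. This closure contains a vector $u\ne0$ for which all the numbers $\langle g_k,u\rangle$ with $k\ne l$ are equal, so \eqref{e:psi} forces $m=l$. Hence $\psi=\varphi$. As $\varphi$ is not linear on any line through $0$, the point $y$ is a vertex of $\cT$, and the claim is proved.

The origin is minimal, because $h\ge0$ on~$U$. The lifted simplices containing it therefore lie in $\partial K$ and cover a neighborhood of $0$ in $\partial K$. Consequently, each extreme ray of $K$ contains a lifted edge starting at $0$, and $K$ is generated by vectors $v_0,\dots,v_d\in\Lambda$ with $\|\pi v_k\|\le\delta$. The interior points of $K$ have positive height and lie strictly above the graph of $f$, which contains $\Lambda_N$. Hence
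\begin{equation}\label{e:intK}
h(z)\ge N\qquad\text{for all }z\in\Lambda\cap\operatorname{int}K.
\end{equation}

Take $x\in\Lambda$ with $h(x)=N$. The set $U\cap(x-e-K)$ is compact, and it contains $x-e$ since $f\le N-1$. A point $z$ of least height in this set is minimal, and thus belongs to~$\Lambda$. The lattice vector $x-z\in e+K$ is an interior point of $K$ of height at most~$N$. By \eqref{e:intK}, its height is~$N$. Write $x-z=\sum_kt_kv_k$ with $t_k>0$. If $t_k>1$ for some $k$, then $x-z-v_k$ contradicts \eqref{e:intK}. Therefore $\|N\alpha\|_\TT\le\|\pi(x-z)\|\le(d+1)\delta$.
\end{proof}

For assertion~(ii), the idea is that six shapes leave so little freedom that $N$ is a linear function of the heights of the edges.

\begin{proof}[Proof of Theorem~\ref{t:lower}\,(ii)]
Let $d=2$ and $\delta<1/7$, and assume that $\cT$ has $T\le6$ shapes. By Proposition~\ref{p:grad}, we may assume that $f$ has at least four gradients. Let $\cE\subset\Lambda$ be the set of vectors of the lifted edges, oriented upwards, and let $E=\#\cE$. The counterclockwise boundary of a shape $\tau$ is a vector $\partial\tau\in\ZZ^\cE$ with exactly three nonzero entries, all equal to~$\pm1$. Let $r$ be the rank of these $T$ vectors. The natural map $\ZZ^\cE\to\Lambda$ annihilates them. It is onto, because the edge graph is connected and $\Lambda_N$ generates~$\Lambda$. Thus $E-r\ge3$.

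\smallskip
\emph{Step 1: $E\le7$.} The two triangles adjacent to an edge have different shapes, so each element of $\cE$ belongs to at least two shapes. Call it, and the corresponding edges of $\cT$, \emph{soft} if it belongs to exactly two shapes, and \emph{hard} otherwise. It suffices to find three hard vectors, since then $2E+3\le3T\le18$.

A \emph{cluster} is a maximal family of triangles connected through soft edges. Across a soft edge, the shape and the relative position of the neighbor of a triangle are determined by the shape of this triangle. Suppose that a cluster has at least seven triangles. A connected subfamily of seven triangles contains two translates $\tau$ and $\tau+y$ with $0<\|y\|\le7\delta<1$. The translation by $y$ then maps the cluster into itself, so $\tau+ny\in\cT$ for all $n\ge0$. Write $y=\pi x$ with $x\in\Lambda$. Since $f$ is bounded, we get $h(x)=0$, that is, $y\in\ZZ^2$, a contradiction. Hence each cluster has diameter at most $6\delta<1$.

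A path that avoids the closed hard edges stays in one cluster, so it cannot join the bottom and top sides of the rectangle $[0,L]\times[0,1]$. It follows that the union of the hard edges joins the left and right sides of this rectangle, for every $L>0$. The real span of the hard vectors thus contains vectors $x$ with $\pi x=(L,0)+O(1)$ and $|h(x)|<N$. Dividing by $L$ and letting $L\to\infty$, and arguing in the same way for the second coordinate, we see that this span contains the horizontal plane. As no edge is horizontal, the hard vectors span $V$, and there are at least three of them.

\smallskip
\emph{Step 2: $r\ge3$ and $E-r=3$.} Choose four shapes with different gradients. Two of them share at most one edge vector. Among any three of them, each one has therefore an edge vector that the other two lack, and their boundaries are linearly independent. So $r\ge3$. If $r\ge4$, then $E-r\le3$ by Step~1. If $r=3$, then the four boundaries satisfy a linear relation with nonzero coefficients. Each of their edge vectors then belongs to at least two of the four shapes, so they involve at most six edge vectors. Since all other boundaries lie in their span, we get $E\le6$, and again $E-r\le3$.

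\smallskip
\emph{Step 3: conclusion.} By Step~2, $\Lambda$ is the quotient of $\ZZ^\cE$ by the group of integer vectors in the rational span of the vectors~$\partial\tau$. There are only finitely many possibilities for the matrix formed by these vectors. Hence $\Lambda$ has a basis $v_1,v_2,v_3$ such that the $v_i$ and the elements of $\cE$ are integer combinations of each other, with coefficients bounded by an absolute constant. In particular, $\|\pi v_i\|\le C\delta$, and the integers $w_\tau(v_i)$ are bounded by an absolute constant.

The space $Z=\{c\in\QQ^T:\sum_\tau c_\tau\,\partial\tau=0\}$ has dimension $T-r\le3$. There are thus integers $k,k_1,k_2,k_3$, not all zero, such that
\[
\sum_{i=1}^3k_i\sum_\tau c_\tau w_\tau(v_i)=k\sum_\tau c_\tau\qquad\text{for all }c\in Z.
\]
As the data range over a finite set, these integers can be chosen bounded by an absolute constant. Let $n_\tau$ be the number of triangles of shape $\tau$ modulo $\ZZ^2$. Each edge is traversed once in each direction by the boundaries of the triangles, so $(n_\tau)\in Z$. Summing the angles gives $\sum_\tau n_\tau=2N$, and \eqref{e:sumw} gives $\sum_\tau n_\tau w_\tau=2h$. The vector $x=\sum_ik_iv_i\in\Lambda$ therefore satisfies
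\[
h(x)=kN\qquad\text{and}\qquad\|\pi x\|\le C\delta.
\]
If $k=0$, then $\pi x$ is a nonzero vector of $\ZZ^2$, which is impossible when $C\delta<1$. Hence $k\ne0$ and $\|kN\alpha\|_\TT\le C\delta$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{The circle}
For $d=1$, there is only one Kronecker triangulation for $(\alpha,N)$. A positive basis with nonzero heights corresponds to a Farey interval with endpoints $p_0/q_0$ and $p_1/q_1$ that contains $\alpha$ in its interior, and $\lambda_0=|q_1\alpha-p_1|$, $\lambda_1=|q_0\alpha-p_0|$. Propositions~\ref{p:up} and~\ref{p:down} both give the three distance theorem. The first one describes the arcs from the last time at which there were only two lengths, and the second one from the next such time.

\subsection{The Tribonacci translation}
Let $\beta>1$ satisfy $\beta^3=\beta^2+\beta+1$, and let $\alpha=(\beta^{-1},\beta^{-2})$. The vectors
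\[
b_0=\big(4\alpha-(2,1),\,4\big),\qquad b_1=\big(7\alpha-(4,2),\,7\big),\qquad b_2=\big(13\alpha-(7,4),\,13\big)
\]
form a positive basis of weight $24$, with $(\lambda_0,\lambda_1,\lambda_2)=(\beta^{-6},\,\beta^{-6}+\beta^{-7},\,\beta^{-5})$. Proposition~\ref{p:down} applies for $20\le N\le24$. Writing $y_k=\pi b_k$, the seven shapes are the triangles with vertices
\[
\{0,y_k,y_l\}\quad\text{and}\quad\{0,-y_k,-y_l\}\quad(0\le k<l\le2),\qquad\text{and}\qquad\{-y_0,-y_1,-y_2\}.
\]
The last one occurs $24-N$ times on the torus. Since $\lambda_2>\lambda_0$, the same basis is adapted to each $N$ with $24\le N\le37$, and Proposition~\ref{p:up} gives triangulations with at most eight shapes for these values.

\subsection{A sudden drop of the covering radius}\label{ss:drop}
Let $L\ge2$ be an even integer, $\alpha=(L^{-1},L^{-2},\dots,L^{-d})$ and $N=L^d$, and use the maximum norm. Expanding $n<N$ in base $L$ shows that each cube of the grid $L^{-1}\ZZ^d$ contains a point of $P_N$, so $\rho_N\le1/L$. For $n<N/2$, the last coordinate of $n\alpha$ lies in $[0,\frac12)$, so $\rho_{N/2}\ge\frac14$. Up to an arbitrarily small error, both estimates persist for totally irrational vectors close to~$\alpha$. For these vectors, the bound in Theorem~\ref{t:few}\,(iii) is of constant size, whereas Theorem~\ref{t:mesh} gives a mesh of order $N^{-1/d}$.

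\end{document}
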